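\documentclass[a4paper, 10pt]{amsart}

\usepackage[utf8]{inputenc}
\usepackage{amsmath, amssymb}
\usepackage[margin=1.3in]{geometry}
\usepackage[colorlinks]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\sm}{\setminus}
\newcommand{\ol}{\overline}
\newcommand{\GTOP}{\mathrm{G}/\mathrm{TOP}}
\DeclareMathOperator{\Id}{Id}
\DeclareMathOperator{\Int}{Int}
\DeclareMathOperator{\Wh}{Wh}

\begin{document}
\title{Doubling shows that simple spines are unique}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Orson and Powell proved that, in a compact $4$-manifold $X$ homotopy equivalent to $S^2$, homologous locally flat spines whose complements have abelian fundamental group are ambiently isotopic. We give a short proof. Placing the two spines at opposite ends of $X\times[0,1]$ leads to two classical surgery problems whose normal invariants vanish for dimension reasons. Solving them produces a pseudo-isotopy between the spines.
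\end{abstract}

\maketitle

\section{Introduction}

All manifolds below are topological, all embeddings are locally flat, and $I=[0,1]$. Consider a compact $4$-manifold $X$ with the homotopy type of $S^2$. An oriented $2$-sphere $S$ in the interior of $X$ is a \emph{spine} when its fundamental class generates $H_2(X)$, and a \emph{simple spine} when in addition the group $\pi_1(X\sm S)$ is abelian.

The basic examples of such $X$ are knot traces, which consist of a $4$-ball and one $2$-handle. Feller, Miller, Nagel, Orson, Powell, and Ray determined which knot traces contain a simple spine~\cite{FMNOPR}. Orson and Powell then settled the uniqueness question for every $X$. The purpose of this article is to give a short proof of their theorem.

\begin{theorem}[{\cite[Theorem~1.1]{OP}}]\label{thm:main}
Suppose that $S_0$ and $S_1$ are simple spines of a compact $4$-manifold $X\simeq S^2$, and that they represent the same generator of $H_2(X)$. Then some ambient isotopy of $X$, fixing $\partial X$ pointwise, carries $S_0$ to $S_1$ as oriented spheres.
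\end{theorem}

Let $D$ be the disc bundle over $S^2$ with Euler number $n=[S_0]\cdot[S_0]$. We place $S_0$ and $S_1$ in the two halves of the double $\partial(X\times I)$, and show that the configuration is standard:
\[
(X\times I;\ S_0\times\{0\},\ S_1\times\{1\})\ \cong\ (D\times I;\ S^2\times\{0\},\ S^2\times\{1\}).
\]
The point is that the relevant normal invariants are maps to $\GTOP$ from complexes whose cells, apart from the base point, have odd dimension. They therefore vanish without any calculation. Comparing the homeomorphism for $(S_0,S_1)$ with the one for $(S_0,S_0)$ gives a concordance from $S_0$ to $S_1$ whose exterior is an $s$-cobordism, and hence a pseudo-isotopy. We finish with the theorem of Perron~\cite{Perron} and Quinn~\cite[Theorem~1.4]{Quinn}; see~\cite{GGHKP} for complete proofs in the generality stated here.

\begin{theorem}[Perron, Quinn]\label{thm:PQ}
Let $X$ be a compact, simply connected $4$-manifold, and let $\Psi$ be a self-homeomorphism of $X\times I$ that is the identity on $(X\times\{0\})\cup(\partial X\times I)$. Then the restriction of $\Psi$ to $X\times\{1\}$ is isotopic to the identity rel.\ boundary.
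\end{theorem}

The proof in~\cite{OP} applies modified surgery to the two exteriors. It determines their normal $2$-types, matches their boundaries using a regular homotopy argument and the mapping class groups of lens spaces, and computes spin bordism groups separately for $n$ odd, $n$ even and nonzero, and $n=0$. It then invokes the computation in~\cite{OP-mcg} of mapping class groups of $4$-manifolds with boundary, which builds on Theorem~\ref{thm:PQ}. None of these steps is needed here. What the two proofs share is their reliance on Theorem~\ref{thm:PQ}, on the foundations in~\cite{FQ}, and on the same facts about Whitehead groups and Wall groups of cyclic groups. We use no result of~\cite{OP}. Lemma~\ref{lem:exterior} is essentially theirs, and we prove it by a shorter argument that treats all $n$ at once.

Several of the ideas have precedents. Gluing two fillings along their common boundary is the standard way to prove uniqueness of contractible fillings of a homology sphere; see~\cite[\S1.3]{GRW}. The exteriors of simple spines are one-sided $h$-cobordisms, and in high dimensions these are classified by their torsion~\cite[p.~197]{FQ},~\cite{SuYe}. The exterior of the two spines in the double is an $h$-cobordism from $\partial D$ to itself. Such cobordisms of spherical space forms were studied by Kwasik and Schultz~\cite{KwS1,KwS2}; we do not use their results, but claim no novelty for the fact that ours is a product. Lee and Wilczy\'nski~\cite{LW} applied the classical surgery sequence to exteriors of simple spheres in closed $4$-manifolds, and the $4$-dimensional case of Proposition~\ref{prop:rigid} is a standard step in that approach; see Conway's account~\cite{Conway}, and~\cite{CK} for general results on $4$-manifolds with a given boundary. There one builds a homotopy equivalence between the exteriors by obstruction theory and then corrects its normal invariant, two steps that working in $X\times I$ allows us to omit. Finally, surgery on $X\times I$ was used to build pseudo-isotopies by Quinn~\cite{Quinn}, and concordances were used to build isotopies of surfaces by Sunukjian~\cite{Sunukjian}.

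\subsection*{Organisation}

Section~\ref{sec:surgery} states the standard results from surgery theory that we use. Section~\ref{sec:exteriors} determines the homotopy type of the exterior of a simple spine. In Section~\ref{sec:maps} we associate a map $X\to D$ with each spine and show that the two maps are homotopic. In Section~\ref{sec:homeo} we deform the homotopy to a homeomorphism $X\times I\to D\times I$, and in Section~\ref{sec:proof} we deduce Theorem~\ref{thm:main}.

\section{Elements of classical surgery theory}\label{sec:surgery}

Everything in this section is standard. Manifolds are compact and oriented. Recall that they have canonical simple homotopy types, for which homeomorphisms and Poincar\'e--Lefschetz duality are simple equivalences~\cite[Essay~III, \S\S4--5]{KS}.

A \emph{triad} $(M;A,Y)$ is a manifold $M$ with a decomposition $\partial M=A\cup Y$ into codimension $0$ submanifolds, where $A\cap Y=\partial A=\partial Y$. Let $f\colon(M';A',Y')\to(M;A,Y)$ be a map of triads such that $M'\to M$ and $Y'\to Y$ are homotopy equivalences and $A'\to A$ is a homeomorphism. The stable normal bundles of $M$ and $M'$ give two reductions of the Spivak fibration of $(M,\partial M)$, which are identified over $A$. Their difference is the \emph{normal invariant}
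\[
\eta_A(f)\in[M/A,\GTOP];
\]
see~\cite[\S10]{Wall} and~\cite[\S11.3]{FQ}. All of these data restrict to the corresponding data on the boundary, so
\begin{equation}\label{eq:restrict}
\eta_{\partial Y}(f|_{Y'})=\eta_A(f)|_{Y/\partial Y}.
\end{equation}
The space $\GTOP$ is connected and its odd homotopy groups vanish~\cite[Essay~V]{KS}. Hence, for a based CW complex $K$,
\begin{equation}\label{eq:odd}
[K,\GTOP]=0\quad\text{if every cell of $K$ other than the base point has odd dimension.}
\end{equation}

Next are the $s$-cobordism theorem and the surgery exact sequence. For $m\geq5$ see~\cite[\S10]{Wall} and~\cite{KS}, and for $m=4$ see~\cite[Theorems~7.1A and~11.3A]{FQ}, which apply because cyclic groups are good.

\begin{theorem}\label{thm:surgery}
Let $M$ be a connected $m$-manifold with fundamental group $\pi$. Suppose that $m\geq5$, or that $m=4$ and $\pi$ is cyclic.
\begin{enumerate}
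\item\label{item:scob} Every $s$-cobordism rel.\ boundary on $M$ is homeomorphic to $M\times I$, by a homeomorphism extending the given identification on $(M\times\{0\})\cup(\partial M\times I)$.
\item\label{item:sequence} Let $h\colon M'\to M$ be a simple homotopy equivalence that restricts to a homeomorphism of boundaries. If $\eta_{\partial M}(h)=0$, then there is a normal bordism rel.\ boundary from $h$ to $\Id_M$. If the surgery obstruction in $L^s_{m+1}(\Z[\pi])$ of some such bordism vanishes, then $h$ is homotopic rel.\ boundary to a homeomorphism.
\end{enumerate}
\end{theorem}

We need the following algebraic facts.

\begin{theorem}\label{thm:algebra}
Let $\pi$ be a cyclic group.
\begin{enumerate}
\item\label{item:Wh} If $\pi$ is finite, then $\Wh(\pi)$ is torsion-free~\cite[Theorem~5.6]{Oliver} and its standard involution is trivial~\cite{Bak-involution}. Also $\Wh(\Z)=0$~\cite{BHS}.
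\item\label{item:Lfinite} If $\pi$ is finite, then $L_5^s(\Z[\pi])=0$~\cite[Theorem~7]{Bak-surgery}.
\item\label{item:Lclosed} The group $L_5^s(\Z[\Z])\cong\Z$ is generated by the obstruction of the normal map $S^1\times E_8\to S^1\times S^4$, where $E_8$ is Freedman's closed $4$-manifold~\cite{Shaneson,FQ}. The group $L^s_6(\Z)\cong\Z/2$ is generated by the obstruction of the Kervaire normal map $S^3\times S^3\to S^6$~\cite[\S13A]{Wall}.
\end{enumerate}
\end{theorem}

These combine to give the statement that we will apply.

\begin{proposition}\label{prop:rigid}
Let $M$ be either a connected $4$-manifold with cyclic fundamental group, or a simply connected $5$-manifold. Let $h\colon M'\to M$ be a homotopy equivalence that restricts to a homeomorphism of boundaries. If $\eta_{\partial M}(h)=0$, then $h$ is homotopic rel.\ boundary to a homeomorphism.
\end{proposition}

\begin{proof}
First, $h$ is simple. In the simply connected case this is automatic. In dimension $4$, duality gives $\tau(h)+\ol{\tau(h)}=0$, since $h$ is a homeomorphism on the boundary. By Theorem~\ref{thm:algebra}\,(\ref{item:Wh}) this says $2\tau(h)=0$, and then $\tau(h)=0$.

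Choose a normal bordism rel.\ boundary from $h$ to $\Id_M$. By Theorem~\ref{thm:surgery}\,(\ref{item:sequence}) it suffices to make its obstruction vanish. If $\dim M=4$ and $\pi_1(M)$ is finite, the obstruction group is zero by Theorem~\ref{thm:algebra}\,(\ref{item:Lfinite}). In the remaining cases, sum copies of the closed normal map from Theorem~\ref{thm:algebra}\,(\ref{item:Lclosed}), with either orientation, into the identity map of $M\times I$. The sum is taken along circles generating $\pi_1(M)\cong\Z$ in dimension $4$, and at a point in dimension $5$. This realises every element of the obstruction group by a normal bordism from $\Id_M$ to itself. Stacking a suitable one onto our bordism cancels the obstruction.
\end{proof}

\section{The homotopy type of simple spine exteriors}\label{sec:exteriors}

From now on $X$, $S_0$, and $S_1$ are as in Theorem~\ref{thm:main}. Orient $X$ and $S^2$, and let $n$ be the common self-intersection number of the spines. Take a Hermitian line bundle over $S^2$ with Euler number $n$. Write $q\colon D\to S^2$ for its disc bundle of radius $2$, write $N\subseteq D$ for its disc bundle of radius $1$, and set $L:=\partial N$. Then $\pi_1(L)\cong\Z/n$, where $\Z/0=\Z$.

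The spines have normal bundles~\cite[\S9.3]{FQ}. So for $i=0,1$ we may choose a closed tubular neighbourhood $N_i\subseteq\Int X$ of $S_i$ and an orientation preserving homeomorphism
\[
e_i\colon N\to N_i
\]
that takes the zero section $S^2$ to $S_i$, preserving orientations. Set $L_i:=\partial N_i$ and $W_i:=X\sm\Int N_i$, so that $\partial W_i=L_i\sqcup\partial X$. The maps $e_i|_{S^2}\colon S^2\to X$ represent the same generator of $\pi_2(X)\cong H_2(X)$, so they are homotopic homotopy equivalences.

\begin{lemma}[{cf.~\cite[Lemmas~3.1--3.3]{OP}}]\label{lem:exterior}
The following hold for $i=0,1$.
\begin{enumerate}
\item\label{item:pi1} The boundary $\partial X$ is nonempty and connected, with $H_1(\partial X)\cong\Z/n$. The map $\pi_1(\partial X)\to\pi_1(W_i)$ is onto, and its kernel is the commutator subgroup.
\item\label{item:equiv} The inclusion $L_i\to W_i$ is a homotopy equivalence, and $H_*(W_i,\partial X;\Z[\pi_1(W_i)])=0$.
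\end{enumerate}
\end{lemma}

\begin{proof}
By excision $H_*(W_i,L_i)\cong H_*(X,N_i)=0$, and then $H_*(W_i,\partial X)=0$ by duality. Since $\pi_1(W_i)\cong\pi_1(X\sm S_i)$ is abelian, this proves~(\ref{item:pi1}) and shows that $\pi_1(L_i)\to\pi_1(W_i)$ is an isomorphism.

The ring $\Lambda:=\Z[\pi_1(W_i)]$ is commutative and Noetherian, and $C_*(W_i,L_i;\Lambda)$ is chain equivalent to a finite complex of finitely generated free modules. Let $k$ be the quotient of $\Lambda$ by a maximal ideal, regarded as a local coefficient system. Both $(W_i,L_i)$ and $(W_i,\partial X)$ are $1$-connected pairs, so
\[
H_j(W_i,L_i;k)\cong H^{4-j}(W_i,\partial X;k)
\]
vanishes for $j\leq1$ and for $j\geq3$. It also vanishes for $j=2$, because $k$ is a field and $\chi(W_i,L_i)=0$.

Suppose that $H_j(W_i,L_i;\Lambda)\neq0$, with $j$ minimal. This module is finitely generated, so it surjects onto some such $k$. By minimality, $H_j(W_i,L_i;k)\cong H_j(W_i,L_i;\Lambda)\otimes_\Lambda k\neq0$, which is a contradiction. Thus $H_*(W_i,L_i;\Lambda)=0$. Now~(\ref{item:equiv}) follows from Whitehead's theorem and duality.
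\end{proof}

\section{Compatible maps to the disc bundle}\label{sec:maps}

By Lemma~\ref{lem:exterior} there is a retraction $r_i\colon W_i\to L_i$. Choose a function $\rho_i\colon W_i\to[1,2]$ that equals $1$ on $L_i$ and $2$ on $\partial X$. Using scalar multiplication in the fibres, define
\[
f_i\colon(X,\partial X)\to(D,\partial D),\qquad
f_i(x):=\begin{cases}e_i^{-1}(x)&\text{if }x\in N_i,\\ \rho_i(x)\cdot e_i^{-1}(r_i(x))&\text{if }x\in W_i.\end{cases}
\]
Then $f_i(W_i)\subseteq D\sm\Int N$. The composite $f_ie_i$ is the inclusion $N\to D$, so $f_i\colon X\to D$ is a homotopy equivalence.

\begin{lemma}\label{lem:homotopy}
There is a homotopy of maps of pairs $f_t\colon(X,\partial X)\to(D,\partial D)$ from $f_0$ to $f_1$.
\end{lemma}

\begin{proof}
The map $qf_i\colon X\to S^2$ is a homotopy inverse of $e_i|_{S^2}$. Therefore $qf_0\simeq qf_1$.

Suppose that $n\neq0$. Lift this homotopy to $D$, starting at $f_0$ and preserving lengths of vectors. The lift is a homotopy of maps of pairs, and it ends at a map $g$ with $qg=qf_1$. On $\partial X$ we have $f_1=u\cdot g$ for some $u\colon\partial X\to S^1$. Since $H^1(\partial X)=0$, we can write $u=\exp(\sqrt{-1}\,\theta)$, and we extend $\theta$ to a function $X\to\R$. Rotate $g$ in the fibres to $\exp(\sqrt{-1}\,\theta)\cdot g$. This map agrees with $f_1$ on $\partial X$, and the straight line homotopy in the fibres takes it to $f_1$.

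Suppose that $n=0$. Then $D=S^2\times D^2$, and it remains to compare the second coordinates $a_i\colon(X,\partial X)\to(D^2,S^1)$ of the $f_i$. We have $a_i^{-1}(0)=S_i$, and on $N_i$ the map $a_i$ is the projection to the oriented normal disc. So the coboundary $H^1(\partial X)\to H^2(X,\partial X)$ takes the class of $a_i|_{\partial X}$ to the Poincar\'e dual of $[S_i]$. The coboundary is injective because $H^1(X)=0$, and $[S_0]=[S_1]$. Hence $a_0|_{\partial X}\simeq a_1|_{\partial X}$ as maps to $S^1$. As $D^2$ is contractible, this extends to a homotopy from $a_0$ to $a_1$.
\end{proof}

\section{Homeomorphisms between $5$-dimensional thickenings}\label{sec:homeo}

Although $f_i|_{\partial X}\colon\partial X\to\partial D$ need not be a homotopy equivalence, this defect disappears in the double. That lets us apply surgery.

\begin{proposition}\label{prop:standard}
There is a homeomorphism $H\colon X\times I\to D\times I$ such that $H(e_i(v),i)=(v,i)$ for all $v\in N$ and $i=0,1$.
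\end{proposition}

\begin{proof}
Set $M':=X\times I$, and divide its boundary into
\[
A':=(N_0\times\{0\})\cup(N_1\times\{1\}),\qquad Y':=(W_0\times\{0\})\cup(\partial X\times I)\cup(W_1\times\{1\}).
\]
Similarly set $M:=D\times I$, and divide its boundary into $A:=N\times\{0,1\}$ and the closure $Y$ of $\partial M\sm A$. Then $Y$ is the product of $L$ with an interval. Lemma~\ref{lem:homotopy} provides a map of triads
\[
F\colon(M';A',Y')\to(M;A,Y),\qquad F(x,t):=(f_t(x),t).
\]
It is a homotopy equivalence $M'\to M$, and on $A'$ it is the homeomorphism $(e_i(v),i)\mapsto(v,i)$. We will deform $F$ to a homeomorphism without changing it on $A'$.

\smallskip
\emph{Step 1: the map $F|_{Y'}\colon Y'\to Y$ is a homotopy equivalence.} By Lemma~\ref{lem:exterior}\,(\ref{item:pi1}), the two maps $\pi_1(\partial X)\to\pi_1(W_i)$ are surjections with the same kernel. By van Kampen's theorem, both maps $\pi_1(W_i)\to\pi:=\pi_1(Y')$ are then isomorphisms. Excision and Lemma~\ref{lem:exterior}\,(\ref{item:equiv}) give
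\[
H_*(Y',W_0\times\{0\};\Z[\pi])\cong H_*(W_1,\partial X;\Z[\pi])=0.
\]
So both inclusions $L_0\times\{0\}\subseteq W_0\times\{0\}\subseteq Y'$ are homotopy equivalences. The claim follows, since $F$ takes $L_0\times\{0\}$ homeomorphically to one end of the cylinder $Y$.

\smallskip
\emph{Step 2: a homeomorphism on the boundary.} By Step~1 the normal invariant $\eta_A(F)\in[M/A,\GTOP]$ is defined. The complex
\[
M/A\simeq(S^2\times I)/(S^2\times\partial I)
\]
consists of the base point, a $1$-cell, and a $3$-cell. So $\eta_A(F)=0$ by~\eqref{eq:odd}, and hence $\eta_{\partial Y}(F|_{Y'})=0$ by~\eqref{eq:restrict}. Since $\pi_1(Y)$ is cyclic, Proposition~\ref{prop:rigid} gives a homotopy rel.\ $\partial Y'$ from $F|_{Y'}$ to a homeomorphism $Y'\to Y$. Extend it by the constant homotopy on $A'$, and then extend it over $M'$. The result is a homotopy equivalence $F'\colon M'\to M$ that agrees with $F$ on $A'$ and restricts to a homeomorphism $\partial M'\to\partial M$.

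\smallskip
\emph{Step 3: a homeomorphism everywhere.} The quotient $M/\partial M$ is the Thom space of a rank $3$ vector bundle over $S^2$. It consists of the base point, a $3$-cell, and a $5$-cell, so $\eta_{\partial M}(F')=0$ by~\eqref{eq:odd}. Since $M$ is a simply connected $5$-manifold, Proposition~\ref{prop:rigid} shows that $F'$ is homotopic rel.\ boundary to a homeomorphism $H$.
\end{proof}

\section{Proof of Theorem~\ref{thm:main}}\label{sec:proof}

Nothing so far required the two spines to be distinct, so Proposition~\ref{prop:standard} applies to the pair $(e_0,e_0)$ as well as to $(e_0,e_1)$. We compare the two outcomes.

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Let $H$ and $H_0$ be the homeomorphisms given by Proposition~\ref{prop:standard} for $(e_0,e_1)$ and $(e_0,e_0)$ respectively. Then $\Phi:=H^{-1}\circ H_0$ is a self-homeomorphism of $X\times I$ with
\begin{equation}\label{eq:Phi}
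\Phi(e_0(v),i)=(e_i(v),i)\qquad\text{for all }v\in N\text{ and }i=0,1.
\end{equation}
Set $Z:=\Phi(W_0\times I)$. As $\Phi$ preserves $\partial(X\times I)$ and takes $N_0\times\partial I$ onto $(N_0\times\{0\})\cup(N_1\times\{1\})$, we have
\[
\partial Z=(W_0\times\{0\})\cup(\partial X\times I)\cup\Phi(L_0\times I)\cup(W_1\times\{1\}).
\]
Thus $Z$ is a cobordism rel.\ boundary from $W_0$ to $W_1$. Its sides are parametrised by the identity on $\partial X\times I$ and by $\Phi$ on $L_0\times I$.

We claim that $Z$ is an $s$-cobordism. Regard $L_i\subseteq W_i$ as subspaces of $Z$, at level $i$. By~\eqref{eq:Phi}, $\Phi$ is a homeomorphism of pairs $(W_0\times I,L_0\times\{i\})\to(Z,L_i)$. By Lemma~\ref{lem:exterior}\,(\ref{item:equiv}), both $L_i\to Z$ and $L_i\to W_i$ are therefore homotopy equivalences, and hence so is $W_i\to Z$. Now measure torsions in $\Wh(\pi_1(L_0))$. Since $\Phi$ fixes $L_0\times\{0\}$ pointwise, the composition formula and topological invariance give
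\[
\tau(Z,W_0)+\tau(W_0,L_0)=\tau(Z,L_0)=\tau(W_0\times I,L_0\times\{0\})=\tau(W_0,L_0).
\]
So $\tau(Z,W_0)=0$, which proves the claim.

The group $\pi_1(W_0)$ is cyclic. By Theorem~\ref{thm:surgery}\,(\ref{item:scob}) there is a homeomorphism $W_0\times I\to Z$ that is the identity on $(W_0\times\{0\})\cup(\partial X\times I)$ and agrees with $\Phi$ on $L_0\times I$. Glue it to $\Phi|_{N_0\times I}$ to obtain a self-homeomorphism $\Psi$ of $X\times I$. By~\eqref{eq:Phi}, $\Psi$ is the identity on $(X\times\{0\})\cup(\partial X\times I)$, and its restriction $\psi$ to $X\times\{1\}$ satisfies $\psi\circ e_0=e_1$. In particular $\psi$ carries $S_0$ to $S_1$, preserving orientations. By Theorem~\ref{thm:PQ} there is an isotopy rel.\ $\partial X$ from $\Id_X$ to $\psi$, and this is the required ambient isotopy.
\end{proof}

\begin{remark}
One application of Proposition~\ref{prop:standard} already gives a concordance $H^{-1}(S^2\times I)$ from $S_0$ to $S_1$. Its exterior is an $h$-cobordism homeomorphic to $L\times I\times I$, with torsion $-\tau(W_0,L_0)$ relative to $W_0$. The second application cancels this torsion, so that it never has to be computed.
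\end{remark}

\end{document}
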